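\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bernstein theorem of a Hessian equation]
{An Elementary Proof of the Bernstein Theorem for the $k$-Hessian Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du showed that a locally strictly convex solution of
$$
S_k(D^2u)=1,\ \ \forall x\in\R^n
$$
is a quadratic polynomial exactly when it satisfies a reverse isoperimetric
inequality. We give a short proof which rests only on John's lemma, the
concavity of $S_k^{1/k}$ and the classical maximum principle. An inequality
for averaged second differences replaces the Pogorelov type estimate, and a
barrier replaces the Evans--Krylov theorem. The reverse isoperimetric
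inequality is never used in showing that $u$ is quadratic. So the argument
also reproves, for smooth solutions, the theorem of
J\"orgens--Calabi--Pogorelov and the recent theorems of Zhou--Zhu and
Cao--Jiang.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S_k(B)$ be the $k$-th elementary symmetric polynomial of the eigenvalues
of a symmetric $n\times n$ matrix $B$. We consider convex solutions of the
$k$-Hessian equation
\begin{equation}\label{e1.1}
  S_k(D^2u)=1,\ \ \forall x\in\R^n,
\end{equation}
where $1\le k\le n$, and of the Hessian quotient equation
\begin{equation}\label{e1.2}
  \frac{S_n(D^2u)}{S_l(D^2u)}=1,\ \ \forall x\in\R^n,
\end{equation}
where $1\le l\le n-1$. The Bernstein problem asks whether they are all
quadratic polynomials.

For $k=1$ this follows from Liouville's theorem. For $k=n$ it is the theorem
of J\"orgens \cite{J}, Calabi \cite{C} and Pogorelov \cite{P}, and for $k=2$
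it is due to Chang--Yuan \cite{CY}. Bao--Chen--Guan--Ji \cite{BCGJ} treated
\eqref{e1.1} under a quadratic lower bound on $u$, and \eqref{e1.2} under a
quadratic upper bound. Du replaced the pointwise bound by a condition on the
sub-level sets $\Omega_t\equiv\{u<t\}$. His main result
\cite[Theorem 1.3]{D} reads as follows.

\begin{theo}\label{t1.1}
Let $2\le k\le n-1$, and let $u\in C^\infty(\R^n)$ be a locally strictly
convex solution of \eqref{e1.1} with $u(0)=0$, $Du(0)=0$. Then $u$ is a
quadratic polynomial if and only if
\begin{equation}\label{e1.3}
  \liminf_{t\to\infty}
  \frac{\int_{\Omega_t}|Du|}
  {\big(\int_{\Omega_t}|t-u|^{\frac n{n-1}}\big)^{\frac{n-1}n}}<\infty.
\end{equation}
\end{theo}

The proof in \cite{D} deduces from \eqref{e1.3} that a sequence of sub-level
sets is uniformly round, and bounds the gradient on them. It then quotes the
Pogorelov type $C^2$ estimate of Chou--Wang \cite{CW} and the
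$C^{2,\alpha}$ estimate of Evans and Krylov \cite{E,K}.

Recently Zhou--Zhu \cite{ZZ} proved, for $3\le k\le n-1$ and $C^2$ solutions,
that convexity alone suffices. Their proof combines a Jacobi inequality for
the inverse Hessian, integral and contact set estimates, the Dirichlet theory
of Hessian quotient equations, Savin's small perturbation theorem, a constant
rank theorem and the Evans--Krylov estimate. With the cases listed above,
their result gives the following statement.

\begin{theo}\label{t1.2}
For $1\le k\le n$, every convex solution $u\in C^\infty(\R^n)$ of
\eqref{e1.1} is a quadratic polynomial.
\end{theo}

The purpose of this paper is to prove Theorem \ref{t1.2}, and with it Theorem
\ref{t1.1}, without any of these tools. Apart from basic linear algebra and
convexity, we use three classical facts.
\begin{itemize}
\item[(a)] $S_k^{1/k}$ is concave on the nonnegative matrices \cite{G,CNS}.
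\item[(b)] (John's lemma \cite{Jo}.) If $\Sigma\subset\R^n$ is bounded and
convex with nonempty interior, there are a point $a$ and a matrix $Q>0$ such
that $q(y)\equiv(y-a)\cdot Q(y-a)$ satisfies
$$
  \{q<n^{-2}\}\subset\Sigma\subset\{q\le1\}.
$$
\item[(c)] The weak and strong maximum principles for classical solutions of
linear elliptic inequalities \cite[Chapter 3]{GT}.
\end{itemize}

The idea is as follows. The section of $u$ of height one at $x$ determines a
norm $|\cdot|_x$, which changes by at most a fixed factor inside that
section. For an averaged second difference $G_h$ of $u$, one application of
the maximum principle gives
$$
  G_h(x)^2\le C|h|_x^2\max G_h,
$$
where the maximum is taken over the section. Because the left side is
squared, this inequality can be iterated from $|h|_x\approx1$ down to $h=0$
without accumulating constants. The Hessian is therefore bounded. No terms
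involving third derivatives have to be estimated, and the shape of the
sections plays no role.

The same lemmas apply to \eqref{e1.2}. They give a short proof of the next
theorem, which is due to Cao--Jiang \cite{CJ}.

\begin{theo}\label{t1.3}
For $1\le l\le n-1$, every convex solution $u\in C^\infty(\R^n)$ of
\eqref{e1.2} is a quadratic polynomial.
\end{theo}

The remaining criteria of \cite{D} follow at once from Theorems \ref{t1.2}
and \ref{t1.3}, as we note at the end.

Several of our ingredients have well known antecedents. The comparison of $u$
with quadratic polynomials on a John ellipsoid is standard in
Monge--Amp\`ere theory, and it is used for the present equations in
\cite{D,ZZ,CJ}. Lemma \ref{l2.3} is a variant of the engulfing property of
sections \cite{CG}. Averaged and discrete second differences serve as
subsolutions in \cite{BT,CL}. Adding the square of the gradient to a test
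function is the device of Bernstein and Pogorelov, also used in \cite{CW}. A
bound similar to \eqref{e3.4} appears in \cite[Section 2]{ZZ}, and the
reduction of \eqref{e1.2} to \eqref{e1.1} comes from \cite{BCGJ}.

Section 2 constructs the norms $|\cdot|_x$, and Section 3 bounds the Hessian.
Theorems \ref{t1.1} and \ref{t1.2} are proved in Section 4. Section 5, which
is not needed for them, deals with the quotient equation.

\section{The norm of a section and some geometric lemmas}

The letters $C,c,C_0,C_1$ denote positive constants depending only on $n$ and
$k$. For a symmetric matrix $B\ge0$ with eigenvalues
$\lambda_1(B)\ge\cdots\ge\lambda_n(B)$, we set
$$
  F(B)\equiv\Big[\frac{\partial S_k}{\partial b_{ij}}(B)\Big],\qquad
  B^\sharp\equiv B+\lambda_k(B)I.
$$

\begin{lemm}\label{l2.1}
For $B,Q\ge0$, $\mu>0$ and $p\in\R^n$, we have
\begin{gather}
  B\le\mu Q^\sharp\ \Longrightarrow\ B^\sharp\le3\mu Q^\sharp,\label{e2.1}\\
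  F(B)\ge cS_k(B)(B^\sharp)^{-1}\ \ \text{if }S_k(B)>0,\label{e2.2}\\
  S_k(B+p\otimes p)=S_k(B)+p\cdot F(B)p.\label{e2.3}
\end{gather}
\end{lemm}

\noindent\textbf{Proof.} If $B\le\mu Q^\sharp$, then
$\lambda_k(B)I\le2\mu\lambda_k(Q)I\le2\mu Q^\sharp$, which gives
\eqref{e2.1}. If $B$ is diagonal, so is $F(B)$, and its $i$-th entry $F_i$ is
the $(k-1)$-th symmetric polynomial of the $\lambda_j$, $j\ne i$. Keeping one
term of $F_i$, we find
$$
  \max\{\lambda_i,\lambda_k\}F_i\ge\lambda_1\cdots\lambda_k
  \ge\tbinom nk^{-1}S_k(B),
$$
and \eqref{e2.2} follows. Lastly, \eqref{e2.3} holds because the minors of
$B+sp\otimes p$ are affine in $s$. $\Box$\\

Let $u$ be a smooth convex solution of \eqref{e1.1}, and write
$Lv\equiv\tr(F(D^2u)D^2v)$. This operator is elliptic by \eqref{e2.2}.
Homogeneity, differentiation of \eqref{e1.1} and concavity give, in this
order,
\begin{equation}\label{e2.4}
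  Lu=k,\qquad L(Du)=0,\qquad L[u(\cdot+h)]\ge k,\ \ \forall h\in\R^n.
\end{equation}
Indeed, if $A,B\ge0$ and $S_k(A)=S_k(B)=1$, the tangent plane inequality for
$S_k^{1/k}$ at $A$ says that $\tr(F(A)B)\ge k$.

The section of $u$ at $x$ is
$$
  \Sigma_x\equiv\{z\,|\ \delta_x(z)<1\},\qquad
  \delta_x(z)\equiv u(z)-u(x)-Du(x)\cdot(z-x).
$$
\emph{Until the end of Section 3 we assume that all sections are bounded.} By
convexity, all sub-level sets of each $\delta_x$ are then bounded. The
assumption holds whenever $u$ is strictly convex. For each $x$, fix a matrix
$Q_x$ given by John's lemma for $\Sigma_x$, so that
\begin{equation}\label{e2.5}
  (y-z)\cdot Q_x(y-z)\le4,\ \ \forall y,z\in\overline\Sigma_x.
\end{equation}
We define a norm and its dual by
$$
  N_x\equiv Q_x^\sharp,\qquad |h|_x^2\equiv h\cdot N_xh,\qquad
  |p|_{x,*}^2\equiv p\cdot N_x^{-1}p.
$$
Passing from $Q_x$ to $N_x$ cuts the $n-k$ longest axes of the ellipsoid down
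to about the length of the $k$-th shortest one. In this norm there is a
universal gradient bound.

\begin{lemm}\label{l2.2}
There is a constant $C_0\ge1$ such that, for every $x$,
\begin{gather}
  \lambda_1(N_x)\lambda_k(N_x)^{k-1}\le C_0,\label{e2.6}\\
  |Du(z)-Du(x)|_{x,*}\le C_0\ \ \text{whenever }\delta_x(z)\le2.\label{e2.7}
\end{gather}
\end{lemm}

\noindent\textbf{Proof.} We may assume that $x=0$ and $u=\delta_0\ge0$. Write
$Q=Q_0$, and let $a,q$ be as in John's lemma. The function $u-4n^2q$ is
nonnegative at $a$ and negative on $\{q=(2n)^{-2}\}$. So it has a local
maximum in $\{q<(2n)^{-2}\}$, at which $D^2u\le8n^2Q$. Therefore
\begin{equation}\label{e2.8}
  S_k(Q)\ge(8n^2)^{-k}.
\end{equation}

Now let $u(z)\le2$, and put
$$
  p\equiv Du(z),\qquad \ell(y)\equiv p\cdot(y-z),\qquad v\equiv u-\ell/2.
$$
Since $u\ge0$ and $u\ge\ell$, we have $2v\ge\max\{u,|\ell|\}$. Thus the set
$T\equiv\{v\le3\}$ is compact, and $u,|\ell|\le6$ on it. For $y\in T$,
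convexity gives $y/6\in\overline\Sigma_0$, so $y\cdot Qy\le144$ by
\eqref{e2.5}. Hence
$$
  \phi(y)\equiv\frac{y\cdot Qy+\ell(y)^2}{200}
$$
satisfies $0\le\phi<1$ in a neighborhood of $T$. We have $z\in T$ and
$(v-\phi)(z)\le2$, whereas $v-\phi>2$ at the points of this neighborhood
outside $T$. So the minimum of $v-\phi$ over $T$ is a local minimum in
$\R^n$. At that point $D^2u\ge(Q+p\otimes p)/100$, and \eqref{e2.3} yields
$$
  S_k(Q)+p\cdot F(Q)p\le100^k.
$$
The bound on the first term gives \eqref{e2.6}, because
$\lambda_i(N_0)\le2\lambda_i(Q)$ for $i\le k$. The bound on the second gives
\eqref{e2.7}, by \eqref{e2.2} and \eqref{e2.8}. $\Box$\\

The gradient bound allows us to compare the norms at neighboring points. Set
$\rho\equiv1/(3C_0)$ and $K\equiv4/\rho$.

\begin{lemm}\label{l2.3}
If $z\in\overline\Sigma_x$, then
\begin{gather}
  \delta_z(z+h)<1\ \ \text{whenever }|h|_x\le\rho,\label{e2.9}\\
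  |h|_z\le K|h|_x,\ \ \forall h\in\R^n.\label{e2.10}
\end{gather}
\end{lemm}

\noindent\textbf{Proof.} Let $|h|_x\le\rho$. The function
$f(\tau)\equiv\delta_x(z+\tau h)$ has $f(0)\le1$, and \eqref{e2.7} shows that
$|f'|\le1/3$ wherever $f\le2$. So $f\le2$ and $|f'|\le1/3$ on all of $[0,1]$,
and
$$
  \delta_z(z+h)=f(1)-f(0)-f'(0)\le2/3.
$$
This proves \eqref{e2.9}. By \eqref{e2.5} it follows that $h\cdot Q_zh\le4$
for all such $h$, that is, $Q_z\le4\rho^{-2}N_x$. Then
$N_z\le12\rho^{-2}N_x$ by \eqref{e2.1}. $\Box$\\

\section{Second differences and the Hessian estimate}

For $h\in\R^n$, we introduce the averages
$$
  G_h(z)\equiv\frac12\int_{-1}^1\delta_z(z+\tau h)\,d\tau
  =\frac12\int_{-1}^1u(z+\tau h)\,d\tau-u(z)
$$
and
$$
  A_h(z)\equiv\frac12\int_{-1}^1D^2u(z+\tau h)\,d\tau.
$$
By Taylor's formula,
\begin{equation}\label{e3.1}
  0\le G_h(z)=\frac14\int_{-1}^1(1-|\tau|)^2\,h\cdot D^2u(z+\tau h)h\,d\tau
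  \le\frac12h\cdot A_h(z)h,
\end{equation}
and by \eqref{e2.4},
\begin{equation}\label{e3.2}
  LG_h=\tr\big(F(D^2u)A_h\big)-k\ge0.
\end{equation}
The following lemma is the main step of the paper.

\begin{lemm}\label{l3.1}
There is a constant $C_1$ such that
\begin{equation}\label{e3.3}
  G_h(x)^2\le C_1|h|_x^2\max_{\overline\Sigma_x}G_h
  \ \ \text{whenever }|h|_x\le\rho.
\end{equation}
\end{lemm}

\noindent\textbf{Proof.} Again let $x=0$ and $u=\delta_0$. Write $N=N_0$,
$g=G_h(0)$ and $m=\max_{\overline\Sigma_0}G_h$. We may assume $g>0$, and we
have $g\le m\le1$ by \eqref{e2.9}. Consider
$$
  \Psi\equiv G_h+\frac g{2C_0^2}|Du|_{0,*}^2-2mu
  \ \ \text{on }\overline\Sigma_0.
$$
By \eqref{e2.7}, the middle term is at most $g/2$. So $\Psi<0$ on
$\partial\Sigma_0$, while $\Psi(0)=g$. Hence $\Psi$ attains its maximum at an
interior point $z$, and $G_h(z)\ge g/2$.

Let $A=D^2u(z)$, and let $\mu>0$ be the largest eigenvalue of
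$N^{-1/2}AN^{-1/2}$. Then $A\le\mu N$, so \eqref{e2.1} and \eqref{e2.2} give
\begin{equation}\label{e3.4}
  F(A)\ge\frac c\mu N^{-1}.
\end{equation}
We use this twice at the point $z$. Since $L(Du)=0$,
$$
  L|Du|_{0,*}^2=2\tr\big(F(A)AN^{-1}A\big)
  \ge\frac{2c}\mu\tr\big(N^{-1}AN^{-1}A\big)\ge2c\mu.
$$
By \eqref{e3.2} and \eqref{e3.1},
$$
  LG_h+k\ge\frac c\mu\tr(N^{-1}A_h)
  \ge\frac c\mu\,\frac{h\cdot A_hh}{|h|_0^2}\ge\frac{cg}{\mu|h|_0^2}.
$$
On the other hand, $L\Psi(z)\le0$ means that
$$
  LG_h+\frac g{2C_0^2}L|Du|_{0,*}^2\le2km.
$$
Both terms on the left are nonnegative, so each is at most $2km$. As $m\le1$,
we obtain
$$
  \frac g\mu\le C|h|_0^2\qquad\text{and}\qquad g\mu\le Cm.
$$
The product of these two inequalities is \eqref{e3.3}. $\Box$\\

\begin{prop}\label{p3.1}
We have $D^2u\le C\lambda_k(D^2u(0))^{1-k}I$ on $\R^n$.
\end{prop}

\noindent\textbf{Proof.} For $0<s\le\rho$, put
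$$
  \theta(s)\equiv s^{-2}\sup\big\{G_h(x)\,\big|\ x\in\R^n,\ |h|_x\le s\big\}.
$$
By \eqref{e2.9}, $\theta(\rho)\le\rho^{-2}$. By \eqref{e3.3} and
\eqref{e2.10},
$$
  \theta(s)^2\le C_1K^2\theta(Ks),\ \ \forall s\le\rho/K.
$$
Induction gives $\theta(\rho K^{-j})\le\max\{\rho^{-2},C_1K^2\}$ for all
$j\ge0$. Since \eqref{e3.1} shows that
$s^{-2}G_{se}(x)\to\frac16e\cdot D^2u(x)e$ as $s\to0$, we conclude that
$D^2u(x)\le CN_x$ for every $x$. Using \eqref{e2.10} once more, we get
\begin{equation}\label{e3.5}
  D^2u(z)\le CN_0,\ \ \forall z\in\Sigma_0.
\end{equation}
The choice $z=0$ shows that $\lambda_k(N_0)\ge c\lambda_k(D^2u(0))>0$. Then
\eqref{e2.6} gives $\lambda_1(N_0)\le C\lambda_k(D^2u(0))^{1-k}$, so
\eqref{e3.5} proves the asserted bound on $\Sigma_0$.

The function $R^{-2}u(Rx)$ satisfies the same hypotheses and has the same
Hessian at the origin. Applying the result to it, we obtain the bound for $u$
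on $\{\delta_0<R^2\}$. It remains to let $R\to\infty$. $\Box$\\

\section{Bounded Hessians and the proofs of Theorems \ref{t1.1} and \ref{t1.2}}

The next proposition is usually deduced from the Evans--Krylov theorem. We
prove it with Hopf's barrier instead.

\begin{prop}\label{p4.1}
If a smooth solution of \eqref{e1.1} satisfies $0\le D^2u\le\Lambda I$ on
$\R^n$, then $D^2u$ is constant.
\end{prop}

\noindent\textbf{Proof.} By \eqref{e2.2}, $L$ is uniformly elliptic with
bounded coefficients. Taking second difference quotients in \eqref{e2.4}
shows that $Lu_{ee}\ge0$ for every vector $e$. Let $\mathcal K$ be the closure
of $\{D^2u(x)\,|\ x\in\R^n\}$, and write $|B|^2=\tr B^2$. Given a matrix
$P\ge0$, let $B_P$ maximize $|B+P|$ over $B\in\mathcal K$. We claim that
\begin{equation}\label{e4.1}
  p(x)\equiv Du(x)-B_Px=o(|x|)\ \ \text{as }|x|\to\infty.
\end{equation}

To see this, consider
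\begin{align*}
  v&\equiv2\tr\big[(B_P+P)(B_P-D^2u)\big]\\
   &=|B_P+P|^2-|D^2u+P|^2+|D^2u-B_P|^2.
\end{align*}
Then $v\ge|Dp|^2$ and $\inf v=0$. Also $Lv\le0$, because $B_P+P\ge0$. Take
two points $x_0\ne y$, let $R=|y-x_0|$, and put
$$
  W\equiv v+R^{-2}|p-p(x_0)|^2\ge0.
$$
Since $Lp=0$, there is $M=M(n,k,\Lambda)>0$ such that
$$
  LW\le MR^{-2}|Dp|^2\le MR^{-2}W.
$$
Fix $\eta\in(0,1)$. For $\alpha=\alpha(n,k,\Lambda,\eta)$ large, the function
$\varphi(x)\equiv e^{-\alpha|x-y|^2/R^2}-e^{-4\alpha}$ satisfies
$L\varphi\ge MR^{-2}\varphi$ in the annulus $\eta R\le|x-y|\le2R$. Let $y'$
minimize $W$ on the inner sphere. The maximum principle for $L-MR^{-2}$ gives
$W\ge W(y')\varphi$ in the annulus. Evaluating at $x_0$, we find
$$
  R^{-2}|p(y')-p(x_0)|^2\le W(y')\le C_\eta v(x_0),\qquad
  C_\eta\equiv(e^{-\alpha}-e^{-4\alpha})^{-1}.
$$
Moreover $|p(y)-p(y')|\le\Lambda\eta R$. Therefore
$$
  \limsup_{|y|\to\infty}\frac{|p(y)|}{|y|}
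  \le\Lambda\eta+\sqrt{C_\eta v(x_0)}.
$$
Taking the infimum first over $x_0$ and then over $\eta$ proves \eqref{e4.1}.

At most one matrix can satisfy \eqref{e4.1}, so $B_P=B_0$ for all $P\ge0$.
With $P=te\otimes e$, the maximality of $B_P$ now reads
$$
  2t\,e\cdot(B-B_0)e\le|B_0|^2-|B|^2,\ \ \forall B\in\mathcal K,\ t>0.
$$
Letting $t\to\infty$ gives $B\le B_0$. But $S_k(B)=S_k(B_0)=1$, and $F>0$
along the segment from $B$ to $B_0$ by \eqref{e2.2}. Hence $B=B_0$.
$\Box$\\

\noindent\textbf{Proof of Theorem \ref{t1.1}.} The sections of $u$ are
bounded, so Propositions \ref{p3.1} and \ref{p4.1} show that $u$ is
quadratic. In particular, this is so when \eqref{e1.3} holds. Conversely, if
$u$ is quadratic, then $u=\frac12x\cdot Bx$ with $B>0$, and
$\Omega_t=\sqrt t\,\Omega_1$. The numerator and the denominator in
\eqref{e1.3} are then both positive constant multiples of $t^{(n+1)/2}$, so
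\eqref{e1.3} holds. $\Box$\\

\noindent\textbf{Proof of Theorem \ref{t1.2}.} If all sections are bounded,
Propositions \ref{p3.1} and \ref{p4.1} apply. Otherwise some $\Sigma_x$
contains a ray $x+[0,\infty)e$. By convexity, $\delta_x$ is then
nonincreasing along every line with direction $e$, so $u_e\le u_e(x)$ on
$\R^n$. Since $Lu_e=0$, the strong maximum principle shows that $u_e$ is
constant. After subtracting a linear function, $u$ is a solution in $n-1$
variables. This is impossible if $n=k$, and for $n>k$ we conclude by
induction on $n$. $\Box$\\

\section{The Legendre transformation and the proof of Theorem \ref{t1.3}}

A convex solution of \eqref{e1.2} has $D^2u>0$. We normalize it by $u(0)=0$,
$Du(0)=0$ and set
$$
  w(y)\equiv\sup_{x\in\R^n}\big(x\cdot y-u(x)\big)\in[0,\infty],\qquad
  \Omega^*\equiv Du(\R^n).
$$
The function $w$ is convex and lower semicontinuous, with compact sub-level
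sets. It has a subgradient exactly at the points of the open set $\Omega^*$.
Hence $\Omega^*$ is the interior of $\{w<\infty\}$, and so is convex. On
$\Omega^*$ the function $w$ is smooth, $Dw$ is the inverse of $Du$, and
\begin{equation}\label{e5.1}
  D^2w=(D^2u)^{-1},\qquad S_{n-l}(D^2w)=1.
\end{equation}
By Theorem \ref{t1.2}, it suffices to show that $\Omega^*=\R^n$.

The proof of Lemma \ref{l2.2} applies to $w$, with $k=n-l$, $x=0$ and
$z\in\Omega^*$. Indeed, apart from $z$ it uses smoothness and the equation
only at two contact points. The first is interior to $\{w<1\}$. The second
exists by lower semicontinuity, and there a smooth function touches $w$ from
below, so $w$ has a subgradient. Both points thus lie in $\Omega^*$.

The same is true for $w_R(y)\equiv R^{-2}w(Ry)$, which is the Legendre
transform of $R^{-2}u(Rx)$. Choose $r>0$ such that $w<1$ on $\{|y|\le r\}$.
For $R\ge1$ the section $\{w_R<1\}$ contains $\{|y|\le r/R\}$, so its matrix
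satisfies $N_0\le8R^2r^{-2}I$ by \eqref{e2.5}. Then \eqref{e2.7} gives
$|Dw_R|\le CR/r$ where $w_R\le2$. In other words, $|Dw|\le CR^2/r$ on
$\Omega^*\cap\{w\le2R^2\}$. Choosing $R^2=1+w(y)$, we arrive at
$$
  |Dw(y)|\le Cr^{-1}\big(1+w(y)\big),\ \ \forall y\in\Omega^*.
$$
By Gronwall's inequality on segments from the origin, $w$ and $Dw$ are
bounded on bounded subsets of $\Omega^*$. If $y_j\in\Omega^*$ and $y_j\to y$,
then a subsequence of $Dw(y_j)$ converges to some $x$, and $y=Du(x)$. So
$\Omega^*$ is closed as well as open, and equals $\R^n$. Theorem \ref{t1.2}
and \eqref{e5.1} now show that $D^2u$ is constant. $\Box$\\

\noindent\textbf{Remark.} In \cite[Theorems 1.5, 1.7 and 1.8]{D}, the
criterion \eqref{e1.3} is extended to some cases of \eqref{e1.2}, and is
stated to be equivalent to each of the conditions
$$
  \liminf_{t\to\infty}t^{-n/2}|\Omega_t|<\infty,\qquad
  \liminf_{t\to\infty}t^{-p-n/2}\int_{\Omega_t}(u+1)^p<\infty
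  \ \text{ for some }p\in\R.
$$
These statements follow from Theorems \ref{t1.2} and \ref{t1.3}, for all $k$
and $l$. Every normalized strictly convex solution is a positive definite
quadratic form, and such a form satisfies \eqref{e1.3} and both conditions,
the last one for every $p\ge0$.

\end{document}
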